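\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\bi}{\mathbf{b}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Emax}{E_{\max}}
\newcommand{\Emin}{E_{\min}}

\begin{document}
\title[The braid index of alternating Montesinos links]
{A Short Proof of the Braid Index Formula for Alternating Montesinos Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The HOMFLY polynomial bounds the braid index of a link from below, and the number of Seifert circles in a diagram bounds it from above. Diao, Ernst, Hetyei and Liu showed that these bounds meet for every oriented alternating Montesinos link, and found a formula for the common value. In this paper we give a short proof of their theorem. We build a rational tangle one crossing at a time and evaluate the polynomial at $z=2i$. A crossing added between antiparallel strands widens the skein expansion of the tangle by exactly one, and any other crossing leaves the width unchanged. A single local move gives the matching upper bound.
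\end{abstract}

\maketitle

\section{Introduction}

The braid index $\bi(L)$ of an oriented link $L$ is the least $n$ for which $L$ is a closed $n$-braid. It is usually found by matching two estimates. By Yamada \cite{Ya} it is at most the number of Seifert circles in any diagram, and by Morton \cite{Mo} and Franks and Williams \cite{FW} it is at least one more than half the $a$-span of the HOMFLY polynomial. The estimates meet for two bridge links and fibered alternating links \cite{Mu}. They also meet for alternating diagrams without \emph{lone crossings} \cite{DHL}, where a crossing is lone if no other crossing joins the same two Seifert circles. They do not meet for all alternating links \cite{MP}.

Diao, Ernst, Hetyei and Liu \cite[Theorems 5.5 and 5.7]{DEHL} settled the case of alternating Montesinos links. Their proof starts from the theorem of \cite{DHL} and extends it, by nested inductions, to three families of diagrams and several ways of attaching strings of Seifert circles. It then shows that these constructions produce every alternating Montesinos diagram.

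In this paper we prove their formula directly, for all orientations, together with their formulas for the two extreme powers of $a$. Apart from the existence of the HOMFLY polynomial, we use only the theorems of Morton and Yamada. Both estimates are governed by one number: the number $\nu$ of crossings of a rational tangle that are added between antiparallel strands. The tangle can be drawn with $\lceil\nu/2\rceil$ closed Seifert circles (Lemma~\ref{circles}), and it has a skein expansion of width $\nu$ (Lemma~\ref{key}). When the tangles are assembled, cancellation has to be excluded in just two places. In each we compare a product of explicit fractions with $1/4$.

The ingredients have a history. Skein expansions of tangles go back to Conway \cite{Co}. Lickorish and Millett \cite{LM} applied them to the HOMFLY polynomial of tangle sums and rational links, and Lemma~\ref{ring} is a computation of their kind. Our local move is a variant of the Murasugi--Przytycki move \cite{MP} used in \cite{DEHL}, and is akin to the transfer move on rational tangles \cite{KL}. Orientations of rational tangles are followed twist by twist in \cite{SW}, and by finite automata in \cite{DEH,DH}. The paper \cite{DEH} also recovers the two bridge formula of \cite{DEHL} from Murasugi's. Lewark \cite{Le} used a one-variable specialization to find the braid indices of some pretzel knots. Our choice $z=2i$ was suggested by the alternating signs in the polynomial of a two bridge link \cite{Ra}.

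Section~\ref{s2} fixes the notation and states the results we quote. Section~\ref{s3} counts Seifert circles, and Section~\ref{s4} finds the extreme terms of skein expansions. Section~\ref{s5} combines the two, first for two bridge links and then for alternating Montesinos links (Theorem~\ref{main}).

\section{Preparations and known results}\label{s2}

\subsection{The HOMFLY polynomial}
All diagrams are oriented. We write $s(D)$ for the number of Seifert circles of a diagram $D$, $w(D)$ for its writhe, and $\bi(D)$ for the braid index of its link. The HOMFLY polynomial $H(D,z,a)$ is the link invariant \cite{Fr,PT} that equals $1$ on the unknot and satisfies
\[
aH(D_+)-a^{-1}H(D_-)=zH(D_0).
\]
Let $\Emax(D)$ and $\Emin(D)$ be the largest and smallest exponents of $a$ in $H(D)$.

\begin{theorem}[Morton \cite{Mo}, Yamada \cite{Ya}]\label{MY}
Every link diagram $D$ satisfies
\[
\Emax(D)\le s(D)-w(D)-1,\qquad \Emin(D)\ge -s(D)-w(D)+1,
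\]
and $\bi(D)\le s(D)$.
\end{theorem}

Applied to a minimal closed braid, the first two inequalities give the Morton--Franks--Williams inequality $\bi(D)\ge(\Emax(D)-\Emin(D))/2+1$.

We shall work with the Laurent polynomial
\[
\br{D}=x^{w(D)}H(D,2i,ix),\qquad i=\sqrt{-1}.
\]
It is unchanged by the second and third Reidemeister moves, a kink of sign $\pm1$ multiplies it by $x^{\pm1}$, and
\begin{equation}\label{skein}
\br{D_+}+\br{D_-}=2\br{D_0}.
\end{equation}
Hence a disjoint circle multiplies it by $\delta=(x+x^{-1})/2$.

If a rational function behaves like a nonzero multiple of $x^h$ as $x\to\infty$ and of $x^l$ as $x\to0$, we call $h-l$ its \emph{span}. Spans add under multiplication, and
\begin{equation}\label{span}
\spn\br{D}\le \Emax(D)-\Emin(D).
\end{equation}

\subsection{Oriented rational tangles}
A \emph{tangle} is a diagram in a disk with four ends NW, NE, SW and SE, two of which point inward. It has
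\begin{itemize}
\item \emph{type 1} if the inward ends are both on the left or both on the right;
\item \emph{type 2} if they are diagonally opposite;
\item \emph{type 3} if they are both at the top or both at the bottom.
\end{itemize}
A tangle of type 1 or 3 is a \emph{box}. Boxes can be composed like $2$-braids.

Smoothing all crossings of a tangle $T$ leaves a number $s(T)$ of closed Seifert circles, and two \emph{Seifert arcs}. The arcs are either \emph{horizontal} (NW--NE and SW--SE) or \emph{vertical} (NW--SW and NE--SE). They are necessarily horizontal in type 1 and vertical in type 3. We write $[0]$ for the tangle made of two horizontal arcs and $[\infty]$ for the one made of two vertical arcs. The \emph{denominator} $D(T)$ is obtained by joining NW to SW and NE to SE outside $T$.

Let $[1]$ be the crossing whose overstrand joins SW and NE. Once oriented, it is either negative and of type 1, or positive and of type 3. A \emph{horizontal step} attaches $[1]$ to the right or left of a tangle, and a \emph{vertical step} attaches it below or above. The step is \emph{parallel} if the two ends being twisted both point in or both point out, and \emph{antiparallel} otherwise. A step interchanges those two ends, so the new type and the sign of the new crossing are as follows.
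\begin{equation}\label{table}
\begin{array}{c|ccc}
\text{old type}&1&2&3\\ \hline
\text{horizontal step}&1,\,-\ \text{(parallel)}&3,\,+&2,\,+\\
\text{vertical step}&2,\,-&1,\,-&3,\,+\ \text{(parallel)}
\end{array}
\end{equation}

\begin{definition}
In this paper a \emph{rational tangle} is a tangle $T$ built from $[1]$ by a given sequence of steps. Let $\nu(T)$ be the number of antiparallel steps, and put $\Delta(T)=\lceil\nu(T)/2\rceil$. We call $T$ \emph{standard} if there is at least one step and the last step is vertical.
\end{definition}

By \eqref{table}, $\nu(T)$ is odd exactly when $T$ has type 2.

The usual alternating diagram $A$ of a fraction
\[
0<\beta/\alpha=1/(a_1+1/(a_2+\cdots+1/a_{2q+1}))<1,\qquad a_m\ge1,
\]
is a standard tangle. From the inside out, it has $a_{2q+1}$ vertical half-twists, then $a_{2q}$ horizontal ones, and so on, ending with $a_1$ vertical ones. Its \emph{signed vector} $(b_1,\dots,b_{2q+1})$ has entries $b_m=\pm a_m$, with the sign of the corresponding crossings. By \eqref{table}, the antiparallel steps are the positive horizontal steps and the negative vertical steps. The innermost crossing is not a step, so
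\begin{equation}\label{nu}
\nu(A)=\frac{\sign(b_{2q+1})-1}{2}+\sum_{b_{2m}>0}b_{2m}+\sum_{b_{2m+1}<0}|b_{2m+1}|.
\end{equation}
The type of $A$ is what \cite{DEHL} calls its Seifert Parity. By \eqref{nu}, the quantities $\Delta_1(A)$, $\Delta_2(A)$, $\Delta_3(A)$ defined there for the three types are $\nu/2$, $(\nu+1)/2$, $\nu/2$. Thus each of them is our $\Delta(A)$.

\section{Reduction moves and reduction numbers}\label{s3}

A \emph{reduction move} is an isotopy that reroutes a strand at a lone crossing of sign $\varepsilon$ and decreases $s$ by $1$ and $w$ by $\varepsilon$. The moves used in \cite{MP,DEHL} are of this kind. The \emph{reduction number} $r^+(D)$, respectively $r^-(D)$, is the largest number of moves at positive, respectively negative, crossings in a sequence of reduction moves starting from $D$.

\begin{lemma}\label{criterion}
Suppose that reduction moves take $D$ to a diagram $D'$ with $\spn\br{D}=2s(D')-2$. Then $\bi(D)=s(D')$, and
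\begin{equation}\label{base}
\begin{aligned}
\Emax(D)&=s(D)-w(D)-1-2r^-(D),\\
\Emin(D)&=-s(D)-w(D)+1+2r^+(D),\\
\bi(D)&=\tfrac12\bigl(\Emax(D)-\Emin(D)\bigr)+1=s(D)-r^+(D)-r^-(D).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Consider any sequence with $p^+$ positive and $p^-$ negative moves. Theorem~\ref{MY}, applied to its last diagram, gives
\[
\Emax(D)\le s(D)-w(D)-1-2p^-,\quad \Emin(D)\ge-s(D)-w(D)+1+2p^+.
\]
For the sequence ending in $D'$, the two bounds differ by $2s(D')-2$, so both are attained by \eqref{span}. This sequence therefore maximizes both $p^+$ and $p^-$. Finally, $s(D')=(\Emax(D)-\Emin(D))/2+1\le\bi(D)\le s(D')$.
\end{proof}

In \cite{DEHL}, a reduced alternating diagram satisfying \eqref{base} is called a \emph{base link diagram}. The next lemma describes the only move we need.

\begin{lemma}\label{swing}
Let $T$ be obtained from a box $B$ by an antiparallel step whose crossing $c$ has sign $\varepsilon$. Then $s(T)=s(B)+1$, and the Seifert arcs of $T$ run the same way (horizontally or vertically) as those of $B$. Rerouting the overstrand at $c$ gives an isotopic tangle $T'$ with $s(T')=s(T)$ and $w(T')=w(T)-\varepsilon$ whose Seifert arcs run the other way.
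\end{lemma}

\begin{figure}[htb]
\begin{tikzpicture}[scale=1.1,>=stealth]
\begin{scope}
\draw[->] (-1.7,0.8)--(-0.5,0.8);
\draw[->] (0.5,0.8)--(1.7,0.8);
\draw[->] (1.7,-1) .. controls (0,-1) and (-1.7,0.2) .. (-0.5,0.2);
\draw[white,line width=6pt] (0.5,0.2) .. controls (1.7,0.2) and (0,-1) .. (-1.7,-1);
\draw[->,very thick] (0.5,0.2) .. controls (1.7,0.2) and (0,-1) .. (-1.7,-1);
\draw (-0.5,0) rectangle (0.5,1);
\node at (0,0.5) {$B$};
\node at (0,-0.9) {$c$};
\node at (0,-1.45) {$T$};
\end{scope}
\begin{scope}[xshift=5cm]
\draw[->] (-1.7,0.8)--(-0.5,0.8);
\draw[->] (0.5,0.8)--(1.7,0.8);
\draw[->] (1.7,-1) .. controls (0,-1) and (-1.7,0.2) .. (-0.5,0.2);
\draw[white,line width=6pt,rounded corners=6pt]
 (0.5,0.2)--(1.2,0.2)--(1.2,1.4)--(-1.2,1.4)--(-1.2,-1)--(-1.7,-1);
\draw[->,very thick,rounded corners=6pt]
 (0.5,0.2)--(1.2,0.2)--(1.2,1.4)--(-1.2,1.4)--(-1.2,-1)--(-1.7,-1);
\draw (-0.5,0) rectangle (0.5,1);
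\node at (0,0.5) {$B$};
\node at (0,-1.45) {$T'$};
\end{scope}
\end{tikzpicture}
\caption{The swing: the thick strand is lifted over the box.}\label{fig}
\end{figure}

\begin{proof}
Up to a symmetry of the plane, $T$ is as in Figure~\ref{fig}, or is obtained from that picture by reversing all arrows. Smoothing $c$ closes the lower Seifert arc of $B$ into a circle and leaves two horizontal arcs. Now lift the overstrand over $B$. This replaces $c$ by two crossings of opposite signs. Smoothing them closes the upper Seifert arc of $B$ into a circle, joins NW to SW, and joins SE to NE through the lower Seifert arc of $B$.
\end{proof}

We call this \emph{swinging} $T$. Suppose that $T$ lies in a link diagram and its two Seifert arcs belong to different Seifert circles. Then $c$ is lone and the swing merges those two circles, so it is a reduction move.

\begin{lemma}\label{circles}
Let $T$ be a rational tangle in a link diagram. Reduction moves inside $T$, which leave the last step intact, turn $T$ into a tangle with $\Delta(T)$ closed Seifert circles.
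\end{lemma}

\begin{proof}
We use induction on the number of steps, the tangle $[1]$ being trivial. Let the last step be applied to $T_0$, and first reduce $T_0$. A parallel step creates no circle and does not change $\Delta$. An antiparallel step applied to a box creates one circle. It makes $\nu$ odd, so it also raises $\Delta$ by one.

If $T_0$ has type 2, then $\Delta(T)=\Delta(T_0)$. Smoothing the new crossing joins the two twisted ends of $T_0$, so a circle is created only if a Seifert arc of $T_0$ joins them too. That circle misses the other Seifert arc of $T_0$. Since $T_0$ is still a box followed by an antiparallel step, we can swing it. This is a reduction move, and it removes the extra circle.
\end{proof}

Note that a standard tangle of type 2 comes from a box of type 1 by a vertical step. Its Seifert arcs are therefore horizontal, both before and after this reduction.

\section{Extreme terms of skein expansions}\label{s4}

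An equation between linear combinations of tangles will mean that it holds for $\br{\ }$ in every surrounding diagram. For boxes, let $\sigma$ be the positive crossing and $\sigma^m$ the corresponding $2$-braid. Thus $1=\sigma^0$ is $[0]$ in type 1 and $[\infty]$ in type 3. Relation \eqref{skein} reads $\sigma+\sigma^{-1}=2$. So for every integer $m$ we have $\sigma^m=m\sigma-(m-1)$, and the braid closure of $\sigma^m$ has value
\begin{equation}\label{closure}
mx-(m-1)\delta=\frac{(1+m)x+(1-m)x^{-1}}{2}.
\end{equation}

An \emph{expansion} of a tangle $T$ is an equation $T=\sum_{j=l}^{h}x^jT_j$ in which each $T_j$ is a $\mathbb Q$-linear combination of $1$ and $\sigma$ (for a box) or of $[0]$ and $[\infty]$ (in type 2). Its \emph{width} is $h-l$. Its \emph{top} and \emph{bottom} are $T_h$ and $T_l$, each considered up to a nonzero rational factor.

\begin{lemma}\label{key}
A rational tangle $T$ has an expansion of width $\nu(T)$ with the following top and bottom, for some integers $m\ge0$ and $m'\ge1$:
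\[
\begin{array}{c|ccc}
\text{type}&1&2&3\\ \hline
\text{top}&\sigma^{-m'}&[\infty]&\sigma^{m}\\
\text{bottom}&\sigma^{-m}&[0]&\sigma^{m'}
\end{array}
\]
If the last step is parallel, then $m\ge1$ and $m'\ge2$.
\end{lemma}

\begin{proof}
For $[1]$ take $m=m'=1$. A parallel step multiplies the expansion by $\sigma^{-1}$ in type 1 and by $\sigma$ in type 3. It keeps the width and raises both $m$ and $m'$ by one. The four antiparallel steps act as follows:
\begin{equation}\label{rules}
\begin{aligned}
2\to3:&\quad [\infty]\mapsto x\sigma^0,\qquad [0]\mapsto\sigma;\\
2\to1:&\quad [\infty]\mapsto\sigma^{-1},\qquad [0]\mapsto x^{-1}\sigma^0;\\
3\to2:&\quad \sigma^{j}\mapsto(j+1)\,x\,[\infty]-j\,[0];\\
1\to2:&\quad \sigma^{-j}\mapsto-j\,[\infty]+(j+1)\,x^{-1}[0].
\end{aligned}
\end{equation}
Indeed, in the first two rules, and in the last two for $j=0$, the result is a single crossing or a kink. For $j=1$, apply \eqref{skein} to the new crossing. The remaining cases follow because $\sigma^j$ is an affine function of $j$.

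Each rule is a linear map involving just two consecutive powers of $x$. So the width grows by one, provided that the higher power survives on the old top and the lower power survives on the old bottom. This holds in the first two rules, which give the stated top and bottom with $m=0$ and $m'=1$. In the last two, the new top and bottom are $[\infty]$ and $[0]$, and their coefficients are $m+1$ and $-m'$ in some order. Both are nonzero.
\end{proof}

Let $P$ be a tangle of type 2 or 3 with a given expansion. Write the expansion as $P=fJ+g[\infty]$, where $J=[0]$ in type 2 and $J=\sigma$ in type 3. Then $d=\br{D(P)}$ equals $f+\delta g$ in type 2 and $xf+\delta g$ in type 3. For $P=\sigma$ we have $f=1$ and $d=x$.

\begin{lemma}\label{ratio}
A standard tangle $A$ of type 2 or 3 has an expansion with the following properties, where $u$ and $v$ are constants depending on $A$:
\[
\renewcommand{\arraystretch}{1.25}
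\begin{array}{c|c|l|l}
\text{type}&\spn f&d/f\text{ as }x\to\infty&d/f\text{ as }x\to0\\ \hline
2&2\Delta(A)-2&\sim-ux^2,\quad u>0&\sim v,\quad 0<v\le1\\
3&2\Delta(A)&\sim ux,\quad u>\frac12&\sim-vx^{-1},\quad 0<v<\frac12
\end{array}
\]
\end{lemma}

\begin{proof}
In type 3 the last step is parallel. By Lemma~\ref{key}, $A$ has an expansion of width $2\Delta(A)$ with top $\sigma^m$ and bottom $\sigma^{m'}$, where $m\ge1$ and $m'\ge2$. A term $\sigma^j$ contributes $j$ to $f$ and $((1+j)x+(1-j)x^{-1})/2$ to $d$. This gives the claim with
\[
u=\frac{m+1}{2m},\qquad v=\frac{m'-1}{2m'}.
\]

In type 2, the last step is applied to a box of type 1. That box has an expansion of width $\nu(A)-1=2\Delta(A)-2$ with top $\sigma^{-m'}$ and bottom $\sigma^{-m}$, where $m'\ge1$ and $m\ge0$. By \eqref{rules}, a term $\sigma^{-j}$ contributes $(j+1)x^{-1}$ to $f$ and $(-jx+(j+2)x^{-1})/2$ to $d$. This gives the claim with
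\[
u=\frac{m'}{2(m'+1)},\qquad v=\frac{m+2}{2(m+1)}.\qedhere
\]
\end{proof}

The \emph{ring} of tangles $P_1,\dots,P_N$ is the link diagram obtained by joining the right ends of each tangle to the left ends of the next, cyclically. If all $P_j$ have type 2 or 3, then the upper connecting strand reverses its direction exactly at those of type 3. Their number is therefore even.

\begin{lemma}\label{ring}
Let $D$ be the ring of tangles $P_j=f_jJ_j+g_j[\infty]$ of types 2 and 3, of which $2n$ have type 3, and let $d_j=\br{D(P_j)}$. Then
\[
\delta\br{D}=\prod_jd_j+(-1)^n\,\frac{(x-x^{-1})^2}{4}\prod_jf_j.
\]
\end{lemma}

\begin{proof}
Expand every $P_j$. A term in which $[\infty]$ is chosen $t\ge1$ times consists of $t$ disjoint unknots, on which each chosen $\sigma$ is a positive kink. Its contribution to $\delta\br{D}$ is thus the corresponding term of $\prod d_j$. The one remaining term is the ring $R_n$ of $2n$ positive crossings. Hence
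\[
\delta\br{D}=\prod d_j+\bigl(\delta\br{R_n}-x^{2n}\bigr)\prod f_j.
\]
We have $\br{R_0}=\delta$, and \eqref{skein} gives $\br{R_n}=2x^{2n-1}-\br{R_{n-1}}$. By induction, $\delta\br{R_n}-x^{2n}=(-1)^n(\delta^2-1)$. Finally, $\delta^2-1=(x-x^{-1})^2/4$.
\end{proof}

\section{Applications and examples}\label{s5}

\subsection{Two bridge links}
The standard diagram of a two bridge link is the denominator of a standard tangle $A$. The tangle has type 3 if $b_1>0$ and type 2 if $b_1<0$. By \eqref{nu}, the following is the formula of \cite[Theorem 5.1]{DEHL}.

\begin{theorem}
The diagram $D(A)$ satisfies \eqref{base}. Its braid index is $\Delta(A)+2$ if $b_1>0$, and $\Delta(A)+1$ if $b_1<0$.
\end{theorem}

\begin{proof}
Lemma~\ref{circles} gives a diagram with the stated number of Seifert circles. By Lemma~\ref{ratio}, $\spn d$ is $2\Delta(A)+2$ in the first case and $2\Delta(A)$ in the second. Apply Lemma~\ref{criterion}.
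\end{proof}

\subsection{Alternating Montesinos links}
Up to mirror image, which does not affect the braid index, an alternating Montesinos link is given by a diagram $D=M(A_1,\dots,A_k,e)$. This is the ring of $k$ standard tangles and $e\ge0$ copies of $[1]$. We call these $k+e$ tangles the \emph{pieces} of $D$. We assume $k+e\ge2$, since the diagram $M(A_1,0)$ is not reduced.

Give $D$ any orientation. The two strands between consecutive pieces are either parallel everywhere or antiparallel everywhere. This leads to the three classes of \cite{DEHL}.
\begin{itemize}
\item \emph{Class M1.} All pieces have type 1, and the $e$ crossings are negative.
\item \emph{Class M2.} All pieces have type 2, and so $e=0$.
\item \emph{Class B.} Some pieces have type 3, and all others have type 2. The $e$ crossings are positive and of type 3.
\end{itemize}
Let $\eta$ be the number of tangles $A_j$ of type 3. Recall that $\Delta=\lceil\nu/2\rceil$, with $\nu$ given by \eqref{nu}.

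\begin{theorem}[Diao, Ernst, Hetyei and Liu]\label{main}
Every oriented diagram $D=M(A_1,\dots,A_k,e)$ as above satisfies \eqref{base}. In particular, the Morton--Franks--Williams inequality is an equality for $D$. Moreover,
\[
\bi(D)=\sum_{j=1}^k\Delta(A_j)+
\begin{cases}
2&\text{in Class M1},\\
1&\text{in Class M2},\\
\eta+e-\min\{(\eta+e)/2-1,\,e\}&\text{in Class B}.
\end{cases}
\]
\end{theorem}

\begin{proof}
Put $S=\sum\Delta(A_j)$, and let $N$ be the asserted value of $\bi(D)$. By Lemma~\ref{criterion}, it suffices to reduce $D$ to a diagram with $N$ Seifert circles and to show that $\spn\br{D}=2N-2$. In Classes M2 and B put $2n=\eta+e$. In both of these classes,
\begin{equation}\label{N}
N=S+\max\{n+1,\eta\}.
\end{equation}

\noindent\underline{The Seifert circles.}
Apply Lemma~\ref{circles} to each $A_j$. This leaves $S$ Seifert circles inside the pieces. In Classes M1 and M2, all Seifert arcs of the pieces are horizontal, and they form two more circles. This settles Class M1. In Class M2, swinging $A_1$ merges these two circles.

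In Class B, exactly $2n$ pieces have vertical arcs, so there are $S+2n$ Seifert circles. We need $t=\min\{n-1,e\}$ further reduction moves. Group the ring as
\[
c_t,\dots,c_1,B_1,\dots,B_{2n-t},
\]
where the $c_j$ are $t$ of the $e$ crossings, and each $B_j$ is a row of consecutive pieces exactly one of which has type 3. Each $B_j$ is a box of type 3, and there are at least $t+2$ of them. The crossing $c_1$ is an antiparallel step applied to $B_1$. The two Seifert arcs of the resulting tangle are vertical. They lie on different circles, because the rest of the ring also has vertical arcs. Swinging this tangle is thus a reduction move. The swung tangle has type 2, so together with $B_2$ it forms a box of type 3 next to $c_2$. Repeating this for $c_2,\dots,c_t$ leaves $S+2n-t=N$ Seifert circles.

\noindent\underline{The span in Class M1.}
Here $D$ is the braid closure of the product $A_1\cdots A_k\sigma^{-e}$. Multiply the expansions from Lemma~\ref{key}. The product has width $2S$, top $\sigma^{-M'}$ with $M'\ge k+e\ge2$, and bottom $\sigma^{-M}$ with $M\ge0$. By \eqref{closure}, the closure of the top contains $x$ with coefficient $(1-M')/2\ne0$, and the closure of the bottom contains $x^{-1}$ with coefficient $(1+M)/2\ne0$. So $\spn\br{D}=2S+2=2N-2$.

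\noindent\underline{The span in Classes M2 and B.}
Let $\theta=k-\eta$ be the number of pieces of type 2. Use the expansions from Lemma~\ref{ratio}, and let $\rho=\prod d_j/f_j$, where the product runs over all pieces. Lemma~\ref{ring} gives
\[
\delta\br{D}=\Phi\prod f_j,\qquad \Phi=\rho+(-1)^n\frac{(x-x^{-1})^2}{4},
\]
and $\spn\prod f_j=2S-2\theta$. We read off both ends of $\Phi$ from Lemma~\ref{ratio}, recalling that each of the $e$ crossings contributes the factor $x$ to $\rho$.

As $x\to\infty$, we have $\rho\sim\pm Ux^{2n+2\theta}$ with $U>0$. The exponent equals $k+e+\theta\ge2$. If it equals $2$, then there are exactly two pieces, both of type 3, and so $U>1/4$. Hence $\Phi$ always grows like $x^{2n+2\theta}$.

As $x\to0$, we have $\rho\sim\pm Vx^{e-\eta}$ with $V>0$. If the exponent equals $-2$, then $\eta\ge2$, and so $V<2^{-\eta}\le1/4$. Hence $\Phi$ always has a pole of order $\max\{2,\eta-e\}$ at $0$.

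Since $\spn\delta=2$ and $2n+\eta-e=2\eta$, we conclude from \eqref{N} that
\[
\spn\br{D}+2=(2S-2\theta)+(2n+2\theta)+\max\{2,\eta-e\}=2N.\qedhere
\]
\end{proof}

\begin{example}
The figure eight knot is $M(1/2,2)$, of Class B. Its tangle has type 2 and $\nu=1$, and \eqref{rules} gives $f=2x^{-1}$ and $d=(3x^{-1}-x)/2$. Lemma~\ref{ring} yields $\br{D}=-x^2+3-x^{-2}$, in agreement with $H=a^2+a^{-2}-1-z^2$. The braid index is $1+2=3$.
\end{example}

\begin{example}
The knot $M(1/4,3/5,1/3,1)$, also treated in \cite{DEHL}, has signed vectors $(4)$, $(1,1,-2)$ and $(3)$. All three tangles have type 3, with $\nu=0,2,0$, so the braid index is $1+3=4$. Here $e-\eta=-2$, so both terms of $\Phi$ have a double pole at $0$. The bottoms of the tangles are $\sigma^4$, $\sigma^2$ and $\sigma^3$. Thus $V=\frac38\cdot\frac14\cdot\frac13=\frac1{32}$, and the poles do not cancel.
\end{example}

\section{Summary and future work}

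We have derived the braid index and the extreme $a$-degrees of every oriented alternating Montesinos link from the four rules \eqref{rules} and the move in Figure~\ref{fig}. The proof also shows that the braid index of these links is already detected by $H(D,2i,a)$.

The paper \cite{DEHL} also treats auxiliary families of diagrams, and proves that \eqref{base} persists when arbitrary alternating diagrams without lone crossings are substituted into its constructions (the diagrams are ``strong''). These statements drive the induction there, and they concern links beyond the Montesinos family. We have neither used nor reproved them.

Lemmas~\ref{swing} and~\ref{ring} do not assume alternation, and Lemma~\ref{key} has a mirror version. It is natural to ask how far they reach among non-alternating Montesinos links, where even the pretzel case is intricate \cite{DEH2}.

\end{document}
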